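\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\Aa}{\mathbb{A}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Ss}{\mathcal{S}}

\begin{document}

\title[Bernstein inequalities for bifurcating Markov chains]{A short proof of the Bernstein inequalities for bifurcating Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bitseki Penda, Hoffmann and Olivier based their theory of adaptive estimation for bifurcating Markov chains on four Bernstein-type deviation inequalities. We obtain all four, with their original constants and ranges of validity, from one short argument. After one step of the chain, the conditional mean of a test function is uniformly bounded by the square root of the variance term. Hoeffding's lemma is then enough to handle the dependence along the tree. The argument also reduces the variance term to its leading part, removes a logarithmic loss for sums over the whole tree, and extends the range of ergodicity rates from $\rho<1/2$ to the optimal range $\rho<1/\sqrt2$.
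\end{abstract}

\maketitle

\textbf{Mathematics Subject Classification (2020)}: 60E15, 60J80, 60J05, 62G05.

\textbf{Keywords}: Bifurcating Markov chains, Bernstein inequality, Hoeffding's lemma, uniform ergodicity, adaptive estimation.

\section{Introduction}

\subsection{Bifurcating Markov chains}

A bifurcating Markov chain (BMC) describes how a trait is passed on in a population where every individual has two daughters. We use the framework of Guyon \cite{Guyon}. The $m$-th generation is $\GG_m=\{0,1\}^m$, with $\GG_0=\{\emptyset\}$, and we put $\TT_n=\bigcup_{m\le n}\GG_m$ and $\TT=\bigcup_{m\geq0}\GG_m$. An individual $u$ belongs to generation $|u|$ and has daughters $u0$ and $u1$.

Let $(\Ss,\mathfrak S)$ be a measurable space and $\Pp$ a Markov kernel from $\Ss$ to $\Ss^2$. All functions below are measurable. For bounded $g:\Ss^3\to\RR$, write
$$\Pp g(x)=\int_{\Ss^2}g(x,y,z)\,\Pp(x,dy\,dz).$$

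\begin{defi}\label{def:BMC}
Let $(X_u)_{u\in\TT}$ be $\Ss$-valued random variables on a filtered probability space $(\Omega,\Ff,(\Ff_m)_{m\ge0},\PP)$, each $X_u$ being $\Ff_{|u|}$-measurable, and set $\Delta_u=(X_u,X_{u0},X_{u1})$. They form a BMC with transition $\Pp$ if, for all $m\ge0$ and all bounded $g_u:\Ss^3\to\RR$,
$$\EE\Big[\prod_{u\in\GG_m}g_u(\Delta_u)\,\Big|\,\Ff_m\Big]=\prod_{u\in\GG_m}\Pp g_u(X_u).$$
\end{defi}

The law of $X_\emptyset$ is arbitrary. The \emph{mean transition} $\Qq$ is the average of the two marginals of $\Pp$:
$$\Qq f(x)=\int_{\Ss^2}\tfrac12\big(f(y)+f(z)\big)\,\Pp(x,dy\,dz).$$
When $\Qq$ is ergodic with invariant law $\nu$, averages of $g(\Delta_u)$ over $\GG_n$ or $\TT_n$ converge to $\nu(\Pp g)=\int\Pp g\,d\nu$ for suitable $g$, see \cite{Guyon}. Hoeffding-type bounds for this convergence are due to Bitseki Penda, Djellout and Guillin \cite{BDG}. Bounds for Lipschitz functions, based on transportation inequalities, are given in \cite{BEG}.

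\subsection{Objectives}

Nonparametric estimation involves test functions whose supremum is much larger than their standard deviation, and so it calls for Bernstein-type bounds. These were proved by Bitseki Penda, Hoffmann and Olivier \cite[Theorems 4 and 5]{BHO}.\footnote{Statements and numbering are those of the arXiv version of September 2015.} They are the probabilistic core of that paper, and the source of its upper bounds for wavelet estimators.

The proof in \cite{BHO} climbs the tree from the leaves to the root and applies a Bernstein estimate at every generation. It must therefore control both the size and the conditional variance of every increment. This is done in two lemmas, which balance an $L^1$ bound against an $L^\infty$ bound at an auxiliary depth $\ell$. The four cases (one generation or the whole tree, functions of $X_u$ or of $\Delta_u$) are then treated in turn. Bitseki Penda and Roche \cite{BR} use the same recursion to obtain, for kernel estimators, a bound valid at every deviation level. Both papers require an ergodicity rate $\rho<1/2$.

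We have two aims:
\begin{itemize}
\item[\bf 1)] to prove the four inequalities of \cite{BHO} at once, with no loss in the constants and with no variance estimate inside the recursion;
\item[\bf 2)] to record the improvements that this proof gives at no extra cost.
\end{itemize}

\subsection{Main results and organisation of the paper}

Set $h=\Qq\Pp g$ and $\sigma^2=\sup_x\Qq\Pp(g^2)(x)$. The proof rests on the decomposition
$$\sum_{u\in\GG_m}g(\Delta_u)=\sum_{u\in\GG_{m-1}}\big(g(\Delta_{u0})+g(\Delta_{u1})-2h(X_u)\big)+2\sum_{u\in\GG_{m-1}}h(X_u)$$
and on the Cauchy--Schwarz inequality
\begin{equation}\label{eq:key}
\sup_x|h(x)|\le\sigma .
\end{equation}
Given $\Ff_{m-1}$, the first sum has independent centred terms, so Bernstein's classical estimate applies to it. The second sum carries all the long-range dependence. By \eqref{eq:key}, a \emph{Hoeffding} bound for it already has the variance factor that we want.

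The tools are not new. The Hoeffding recursion of Step~2 below is that of \cite{BDG}. Subtracting a conditional mean is a standard device, see for instance \cite{Guyon,Lacour}, and so is separating even from odd indices. H\"older's inequality across generations is used in \cite{BHO}, with equal weights. That one step of $\Qq$ makes a localised function uniformly small is exploited in \cite{BHO} through the $L^1$ norm, and in the limit theorems for kernel estimators of \cite{BD,B}, which go beyond $\rho<1/2$. Our contribution is to use \eqref{eq:key} to reduce the Bernstein inequalities to the Hoeffding one.

Section~\ref{sec:dev} states a general inequality (Theorem~\ref{thm:general}) and the inequalities of \cite{BHO} (Theorem~\ref{thm:BHO}). Section~\ref{sec:stat} gives a consequence for empirical wavelet coefficients. Section~\ref{sec:proofs} contains the proofs, which use only Hoeffding's lemma and elementary inequalities.

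\section{Deviation inequalities for empirical means}\label{sec:dev}

We write $|\cdot|_\infty$ for the supremum norm and fix a measurable set $\Dd\subseteq\Ss$. Functions on $\Dd$ or $\Dd^3$ are extended by zero. A function $g$ on $\Ss$ is also regarded as a function of the first coordinate on $\Ss^3$, so that $g(\Delta_u)=g(X_u)$ and $\Pp g=g$. The assumptions are those of \cite{BHO}, except that the range of $\rho$ is specified in each statement.

\begin{assumption}\label{ass:dom}
There is a $\sigma$-finite measure $\mathfrak n$ such that $\Qq(x,dy)=\Qq(x,y)\,\mathfrak n(dy)$ for all $x\in\Ss$, and $q=\sup_{x\in\Ss,\,y\in\Dd}\Qq(x,y)$ is finite.
\end{assumption}

\begin{assumption}\label{ass:erg}
The kernel $\Qq$ has an invariant probability $\nu$, and for some $R>0$ and $\rho\in(0,1)$,
$$|\Qq^mf-\nu(f)|_\infty\le R\rho^m|f|_\infty\qquad\text{for all bounded $f:\Ss\to\RR$ and all $m\ge0$}.$$
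\end{assumption}

We may suppose that $\mathfrak S\neq\{\emptyset,\Ss\}$, since otherwise every function is constant and all deviations vanish. Taking $m=0$ and a non-constant $f$ with values $\pm1$ then shows that $R\ge1$. The quantity
$$\Gamma=\sum_{k\ge0}2^k\min\{1,R\rho^k\}^2$$
is finite when $\rho<1/\sqrt2$.

\begin{thm}\label{thm:general}
Suppose that Assumption~\ref{ass:erg} holds with $\rho<1/\sqrt2$. Let $I$ be a non-empty finite set of positive integers and $\Aa=\bigcup_{m\in I}\GG_m$. For bounded $g:\Ss^3\to\RR$, put
$$\sigma^2=|\Qq\Pp g^2|_\infty,\qquad v=\big(6+12\,\Gamma\min\{|I|,6\}\big)\,|\Aa|\,\sigma^2 .$$
Then, for all $t>0$,
$$\PP\Big(\sum_{u\in\Aa}\big(g(\Delta_u)-\Qq^{|u|}\Pp g(X_\emptyset)\big)\ge t\Big)\le\exp\Big(-\frac{t^2}{2v+4|g|_\infty t}\Big).$$
\end{thm}

To state the inequalities of \cite{BHO}, let $|\cdot|_p$ denote the norm of $L^p(\mathfrak n)$ for $p=1,2$, and set
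\begin{align*}
\kappa_1&=32\max\{q,\,4q^2,\,4R^2(1+\rho)^2\},\\
\kappa_2&=\tfrac{16}3\max\{1+R\rho,\,R(1+\rho)\},\\
\kappa_3&=96\max\{q,\,16q^2,\,4R^2(1+\rho)^2(1-2\rho)^{-2}\},\\
\kappa_4&=\tfrac{16}3\max\{1+R\rho,\,R(1+\rho)(1-2\rho)^{-1}\}.
\end{align*}
Their variance term is
$$\Sigma_n(g)=|\Pp g^2|_1+\min_{1\le\ell\le n-1}\big(|\Pp g|_1^2\,2^\ell+|\Pp g|_\infty^2\,2^{-\ell}\big),$$
where the minimum is omitted if $n=1$. This is $\Sigma_{1,n}(g)$ of \cite{BHO} for a function of one variable, and $\Sigma_{2,n}(g)$ for a function of three.

\begin{thm}\label{thm:BHO}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:erg} hold with $\rho<1/2$. Consider one of the four cases below. In {\rm(i)} and {\rm(ii)}, $n\ge1$ and $g:\Dd\to\RR$ is bounded. In {\rm(iii)} and {\rm(iv)}, $n\ge2$ and $g:\Dd^3\to\RR$ is bounded.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c|c}
 & \UU & \beta & V & \theta\\ \hline
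{\rm(i)} & \GG_n & R|g|_\infty & \kappa_1\Sigma_n(g)+\kappa_2|g|_\infty\delta & 1\\
{\rm(ii)} & \TT_n & R(1-2\rho)^{-1}|g|_\infty & \kappa_3\Sigma_n(g)+\kappa_4|g|_\infty\delta & 6\\
{\rm(iii)} & \GG_n & R|\Pp g|_\infty & \kappa_1\Sigma_n(g)+\kappa_2|g|_\infty\delta & 1\\
{\rm(iv)} & \TT_{n-1} & nR|\Pp g|_\infty+|g|_\infty & n\big(\kappa_1\Sigma_{n-1}(g)+\kappa_2|g|_\infty\delta\big) & \min\{n,6\}
\end{array}
$$
Then, for all $\delta>0$ with $\delta\ge4\beta/|\UU|$,
\begin{equation}\label{eq:BHO}
\PP\Big(\frac1{|\UU|}\sum_{u\in\UU}g(\Delta_u)-\nu(\Pp g)\ge\delta\Big)\le\exp\Big(-\frac{|\UU|\,\delta^2}{V}\Big).
\end{equation}
Moreover, $V$ may be replaced by
$$V^\star=128\,\theta Rq\,|\Pp g^2|_1+\tfrac{16}3|g|_\infty\delta,$$
which is at most $V$.
\end{thm}

We add three comments.

\smallskip
\noindent{\bf 1)} With the denominator $V$, cases (i) and (ii) are Theorem~4 of \cite{BHO}, and cases (iii) and (iv) are its Theorem~5. For unbounded $g$ those statements are void, so nothing is lost by taking $g$ bounded.

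\smallskip
\noindent{\bf 2)} The denominator $V^\star$ involves only the leading term of $\Sigma_n(g)$, which is $|g|_2^2$ in cases (i) and (ii). In case (iv), the factor $n\asymp\log|\UU|$ in $V$ has become at most $6$. Theorem~\ref{thm:general} needs no dominating measure.

\smallskip
\noindent{\bf 3)} The range $\rho<1/\sqrt2$ in Theorem~\ref{thm:general} cannot be enlarged. This is the classical threshold of Kesten and Stigum \cite{KS}, which also appears in the moment bounds of \cite{BDG}. Take $\Ss=\{-1,1\}$, with daughters that are independent given their mother and have conditional mean $\rho X_u$. Assumption~\ref{ass:erg} holds with $R=1$. For $g(x)=x$ and $\Aa=\GG_n$, orthogonality of martingale increments shows that the sum in Theorem~\ref{thm:general} has variance $(1-\rho^2)2^n\sum_{k<n}(2\rho^2)^k$. A bound of the stated form for $\pm g$, with $v=O(2^n)$, would make this variance $O(2^n)$. That is false when $2\rho^2\ge1$.

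\section{Statistical estimation}\label{sec:stat}

Since Theorem~\ref{thm:BHO} contains the inequalities of \cite{BHO} as they are stated there, it can be substituted for them throughout that paper. We do not revisit the approximation theory or the lower bounds of \cite{BHO}. We only show how the deviation bound for empirical coefficients improves.

Let $\Ss=\RR$, let $\mathfrak n$ be the Lebesgue measure and let $\Dd$ be a compact interval. For $d=1,2,3$ and $\psi:\Dd^d\to\RR$, define $g_\psi(x,y,z)$ to be, respectively,
$$\psi(x),\qquad\tfrac12\big(\psi(x,y)+\psi(x,z)\big),\qquad\psi(x,y,z).$$
Then $\nu(\Pp g_\psi)$ is the integral of $\psi$ against $\nu(dx)$, $\nu(dx)\Qq(x,dy)$ or $\nu(dx)\Pp(x,dy\,dz)$.

\begin{prop}\label{prop:coef}
Suppose that Assumptions~\ref{ass:dom} and~\ref{ass:erg} hold with $\rho<1/\sqrt2$. If $d=3$, suppose also that $\Pp$ has a Lebesgue density that is bounded on $\Dd^3$. For all $L,r>0$ there is $c>0$ with the following property. If $n\ge1$, $N=|\TT_n|$, $\|\psi\|_{L^2(\Dd^d)}\le L$ and $|\psi|_\infty\le L\sqrt{N/\log N}$, then
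$$\PP\Big(\Big|\frac1N\sum_{u\in\TT_n}g_\psi(\Delta_u)-\nu(\Pp g_\psi)\Big|\ge c\sqrt{\frac{\log N}N}\Big)\le2N^{-r}.$$
\end{prop}

The conditions on $\psi$ are met by the wavelets of \cite{BHO} up to the maximal resolution level used there. For $d=2,3$, the deviation level in \cite{BHO} is of order $(\log N)/\sqrt N$. Proposition~\ref{prop:coef} lowers it to the level $\sqrt{\log N/N}$ that is usual for independent data.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

Write $b=|g|_\infty$, $h=\Qq\Pp g$ and $M_m(f)=\sum_{u\in\GG_m}f(X_u)$. The sum to be bounded is $Z=\sum_{m\in I}(B_m+H_m)$, where
$$B_m=\sum_{u\in\GG_m}g(\Delta_u)-2M_{m-1}(h),\qquad H_m=2M_{m-1}(h)-2^m\Qq^{m-1}h(X_\emptyset).$$
If $\sigma=0$, then $h=0$ and $Z=0$ almost surely, so we assume $\sigma>0$.

\medskip
\noindent{\it Step 1: one generation.} For bounded $f:\Ss^3\to\RR$ and $m\ge1$,
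\begin{equation}\label{eq:one}
\EE\Big[\exp\Big(\sum_{u\in\GG_m}f(\Delta_u)\Big)\,\Big|\,\Ff_{m-1}\Big]\le\prod_{u\in\GG_{m-1}}\Qq\Pp(e^{2f})(X_u).
\end{equation}
Indeed, let $\varphi=\Pp(e^f)$. By two applications of Definition~\ref{def:BMC}, the left-hand side equals $\prod_{u\in\GG_{m-1}}\int\varphi(y)\varphi(z)\,\Pp(X_u,dy\,dz)$. It remains to use $\varphi(y)\varphi(z)\le\frac12(\varphi(y)^2+\varphi(z)^2)$ and $\varphi^2\le\Pp(e^{2f})$.

\medskip
\noindent{\it Step 2: the terms $H_m$.} Hoeffding's lemma \cite{Hoeffding} says that $\EE[e^Y]\le e^{\EE[Y]+a^2/8}$ if $Y$ takes its values in an interval of length $a$. Let $f:\Ss\to\RR$ be bounded. By Assumption~\ref{ass:erg}, the function $f_k=2^k\Qq^kf$ takes its values in an interval of length $2r_k$, where $r_k=2^k\min\{1,R\rho^k\}|f|_\infty$. Hence $\Qq(e^{2f_k})\le\exp(f_{k+1}+2r_k^2)$, and \eqref{eq:one} gives, for $0\le k<j$,
$$\EE\big[e^{M_{j-k}(f_k)}\,\big|\,\Ff_{j-k-1}\big]\le\exp\big(M_{j-k-1}(f_{k+1})+2^{j-k}r_k^2\big).$$
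Chaining these bounds over $k$, we get for every $j\ge0$
$$\EE\big[e^{M_j(f)}\,\big|\,\Ff_0\big]\le\exp\big(2^j\Qq^jf(X_\emptyset)+2^j\,\Gamma|f|_\infty^2\big).$$
Now take $j=m-1$ and $f=2\lambda h$. As $h^2\le\Qq\Pp g^2\le\sigma^2$, we obtain
\begin{equation}\label{eq:H}
\log\EE\big[e^{\lambda H_m}\big]\le2^{m+1}\Gamma\sigma^2\lambda^2,\qquad\lambda>0.
\end{equation}

\medskip
\noindent{\it Step 3: the terms $B_m$.} Since $k!\ge2\cdot3^{k-2}$ for $k\ge2$, we have $e^w\le1+w+\frac{w^2}{2(1-a/3)}$ whenever $|w|\le a<3$. Thus, for $0<\lambda<3/(2b)$,
$$\Qq\Pp(e^{2\lambda g})\le\exp\Big(2\lambda h+\frac{2\sigma^2\lambda^2}{1-2b\lambda/3}\Big),$$
and \eqref{eq:one} yields
\begin{equation}\label{eq:B}
\log\EE\big[e^{\lambda B_m}\,\big|\,\Ff_{m-1}\big]\le\frac{2^m\sigma^2\lambda^2}{1-2b\lambda/3}.
\end{equation}

\medskip
\noindent{\it Step 4: summation.} Let $B'$ and $B''$ be the sums of the $B_m$ over the even and the odd $m\in I$. The variable $B_j$ is $\Ff_{m-1}$-measurable for $j\le m-2$. Within each of the two sums, the bounds \eqref{eq:B} therefore add up by successive conditioning.

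Put $W=\sum_{m\in I}2^{m/2}$ and $p_m=2^{m/2}/(3W)$, so that $\frac13+\frac13+\sum_{m\in I}p_m=1$. For $0<\lambda<1/(2b)$, H\"older's inequality with these weights gives
\begin{align*}
\log\EE\big[e^{\lambda Z}\big]&\le\tfrac13\log\EE\big[e^{3\lambda B'}\big]+\tfrac13\log\EE\big[e^{3\lambda B''}\big]+\sum_{m\in I}p_m\log\EE\big[e^{\lambda H_m/p_m}\big]\\
&\le\frac{3|\Aa|\sigma^2\lambda^2}{1-2b\lambda}+6\,\Gamma W^2\sigma^2\lambda^2,
\end{align*}
by \eqref{eq:B} and \eqref{eq:H}. The Cauchy--Schwarz inequality gives $W^2\le|I|\,|\Aa|$, and also
\begin{equation}\label{eq:W}
W^2\le\sum_{m\in I}2^m\Big(1+2\sum_{k\ge1}2^{-k/2}\Big)=(3+2\sqrt2)\,|\Aa|\le6|\Aa|.
\end{equation}
Hence $\log\EE[e^{\lambda Z}]\le\frac{v\lambda^2}{2(1-2b\lambda)}$. Markov's inequality with $\lambda=t/(v+2bt)$ completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:BHO}}

We apply Theorem~\ref{thm:general} to $\Aa=\UU\setminus\{\emptyset\}$, for which $\min\{|I|,6\}\le\theta$ in each case, and keep the notation $Z$.

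\medskip
\noindent{\it Step 1: the variance.} The function $\Pp g^2$ vanishes outside $\Dd$, so $\sigma^2\le q|\Pp g^2|_1$. Choose the integer $K\ge0$ such that $x=2^K$ lies in $(R/2,R]$. As $\rho<1/2$,
$$1+\Gamma\le1+\sum_{k=0}^K2^k+R^2\sum_{k>K}2^{-k}=2x+\frac{R^2}x\le3R,$$
the last inequality being $(2x-R)(x-R)\le0$. Therefore $v\le36\,\theta Rq\,|\UU|\,|\Pp g^2|_1$.

\medskip
\noindent{\it Step 2: the centring.} We claim that
$$\sum_{u\in\UU}\big(g(\Delta_u)-\nu(\Pp g)\big)\le Z+\beta.$$
A generation $m\in I$ contributes $2^m\big(\Qq^m\Pp g(X_\emptyset)-\nu(\Pp g)\big)\le R(2\rho)^m|\Pp g|_\infty$ to the difference between the left-hand side and $Z$. This settles (i) and (iii). In case (ii), the root contributes at most $R|g|_\infty$, by Assumption~\ref{ass:erg} with $m=0$, and we sum a geometric series. In case (iv), the root contributes at most $|g|_\infty+|\Pp g|_\infty\le|g|_\infty+R|\Pp g|_\infty$, and there are $n-1$ other generations.

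\medskip
\noindent{\it Step 3: conclusion.} Since $\beta\le|\UU|\delta/4$, the event in \eqref{eq:BHO} implies $Z\ge t$ with $t=\frac34|\UU|\delta$. By Theorem~\ref{thm:general} and Step~1, its probability is at most
$$\exp\Big(-\frac{\frac9{16}|\UU|\,\delta^2}{72\,\theta Rq|\Pp g^2|_1+3|g|_\infty\delta}\Big)=\exp\Big(-\frac{|\UU|\,\delta^2}{V^\star}\Big).$$
Finally, $V^\star\le V$ because $|\Pp g^2|_1\le\Sigma_j(g)$ for every $j\geq1$, $\frac{16}3\le\min\{\kappa_2,\kappa_4\}$, and
$$128\,Rq=32\,(2q)(2R)\le\kappa_1,\qquad6\cdot128\,Rq=96\,(4q)(2R)\le\kappa_3.$$
This proves the theorem. \qed

\subsection{Proof of Proposition~\ref{prop:coef}}

Take $g=g_\psi$ and $I=\{1,\dots,n\}$ in Theorem~\ref{thm:general}. For $d=1,2,3$ respectively, $|\Pp g^2|_1$ is at most $L^2$, $qL^2$ and $L^2\sup_{\Dd^3}\Pp$. As $\sigma^2\le q|\Pp g^2|_1$, we get $v\le C_1N$ with $C_1$ independent of $n$ and $\psi$.

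By \eqref{eq:key} and Assumption~\ref{ass:erg} applied to $h=\Qq\Pp g$, we have $|\Qq^m\Pp g-\nu(\Pp g)|_\infty\le R\sigma2^{-(m-1)/2}$ for $m\ge1$. Together with \eqref{eq:W}, this gives
$$\Big|\sum_{u\in\TT_n}\big(g(\Delta_u)-\nu(\Pp g)\big)-Z\Big|\le2|g|_\infty+R\sigma\sqrt{12N}\le C_2\sqrt{N\log N},$$
with $C_2$ independent of $n$ and $\psi$. Let $c\ge2C_2$ and apply Theorem~\ref{thm:general} to $\pm g$ with $t=\frac c2\sqrt{N\log N}$. Since $|g|_\infty t\le cLN/2$, the probability in the statement is at most
$$2\exp\Big(-\frac{c^2\log N}{8(C_1+cL)}\Big),$$
which is at most $2N^{-r}$ for $c$ large enough. \qed

\end{document}
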